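\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathbb M}
\newcommand{\Tr}{\mathrm{Tr}^{\uparrow}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Cpt}{Cpt}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Fr}{Fr}

\title[The recognition of Euclidean domains]{Trees, fake handles, and the\\ recognition of Euclidean domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

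\begin{abstract}
We determine the complexity of deciding whether an open $n$-manifold embeds in $\R^n$, or in some compact $n$-manifold. Both problems are Borel for $n\leq 2$ and complete analytic for every $n\geq 3$. In the latter case no coanalytic condition separates the Euclidean domains from the manifolds that embed in no compact manifold, and no analytic list of forbidden subspaces characterizes them. In dimension three this holds already for increasing unions of handlebodies. As a by-product, embeddability of locally finite $2$-complexes in $\R^3$ is complete analytic. The proofs use a substitute for a $2$-handle, which is inserted into its own $2$-handles according to a tree.
\end{abstract}

\maketitle

\section{Introduction}

The first examples of non-compact manifolds are the domains in $\R^n$ and, more generally, in compact manifolds. It is an old problem to recognize these examples intrinsically. For surfaces the answer follows from the classification of Ker\'ekj\'art\'o and Richards \cite{Ri}. An open surface is a plane domain exactly when all its compact subsets are planar, and it embeds in a compact surface exactly when it has finite genus.

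In dimension three, compact subsets no longer decide the matter. Kister and McMillan \cite{KM} showed in 1962 that an open $3$-manifold proposed by Bing does not embed in $S^3$, although each of its compact subsets does. Haken \cite{Ha} proved that it embeds in no compact $3$-manifold. Sternfeld \cite{St} and Gu \cite{Gu} gave contractible examples in all dimensions $n\geq3$ that embed in no compact $n$-manifold. In the positive direction, Messer and Wright \cite{MW} found necessary and sufficient conditions for an open $3$-manifold to embed in a compact one, provided that it is an increasing union of compact manifolds each bounded by a torus. To our knowledge the general case has remained open. We show here that it admits no criterion of the kind available for surfaces.

To make this precise, we present a manifold by a triangulation with vertices in $\N$. The triangulated open $n$-manifolds then form a standard Borel space $\M_n$ (see \S\ref{s.param}). A property is Borel if it can be built from statements about finite subcomplexes by countable conjunctions and disjunctions, iterated countably often. The two criteria for surfaces have this form.

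\begin{definition}
Let $\Dom_n\subseteq\M_n$ consist of the manifolds that embed in $\R^n$, and let $\Cpt_n\subseteq\M_n$ consist of those that embed in some compact topological $n$-manifold.
\end{definition}

Recall that an analytic set is \emph{complete analytic} if every analytic set is its preimage under some Borel map. Such a set is not coanalytic, and in particular not Borel. The following is our main result.

\begin{theorem}\label{t.main}
For every $n\geq3$ the sets $\Dom_n$ and $\Cpt_n$ are complete analytic. Moreover, there is no coanalytic set $\mathcal B$ with
\[
\Dom_n\subseteq\mathcal B\subseteq\Cpt_n .
\]
For $n\leq2$ both sets are Borel.
\end{theorem}

Thus every characterization of the domains in $\R^n$, $n\geq 3$, must retain an existential quantifier over infinite objects, as the definition does. The manifolds used in the proof are one-ended and aspherical, and all their compact subsets embed in $\R^n$. For $n=3$ they are increasing unions of handlebodies.

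One consequence is that there is no analogue of Kuratowski's theorem, even if we allow non-compact obstructions and continuum many of them, so long as the list is analytic.

\begin{corollary}\label{c.forbidden}
Let $n\geq3$, and let $\mathcal F$ be an analytic family of locally finite simplicial complexes of dimension at most $n$, none of which embeds in $\R^n$. Then some open $n$-manifold contains no copy of a member of $\mathcal F$, and yet embeds in no compact $n$-manifold.
\end{corollary}

The phenomenon can also be seen inside one closed manifold, where no coding of manifolds is needed.

\begin{theorem}\label{t.hyper}
The compact sets $C\subseteq S^1\times S^2$ whose complement embeds in $\R^3$ do not form a Borel set for the Hausdorff metric.
\end{theorem}

Our last result concerns $2$-complexes. For finite ones, embeddability in $\R^3$ is decidable, by a theorem of Matou\v sek, Sedgwick, Tancer and Wagner \cite{MSTW}. It is NP-hard \cite{dMRST}, and Carmesin \cite{Car} characterized it by excluded minors in the simply connected case. One dimension lower, a countable graph is planar as soon as its finite subgraphs are \cite{DS}. Infinite $2$-complexes behave very differently.

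\begin{theorem}\label{t.complexes}
The set of locally finite simplicial complexes of dimension at most two that embed in $\R^3$ is complete analytic.
\end{theorem}

The descriptive set theory of manifolds has been developed by Hjorth and Kechris \cite{HK}, Bergfalk and Smythe \cite{BS}, and Iannella and Weinstein \cite{IW}. These papers focus on classification up to isomorphism. For instance, by \cite{IW} homeomorphism of open $3$-manifolds is Borel bireducible with isomorphism of countable graphs. We know of no earlier result showing that $\Dom_n$ or $\Cpt_n$ is not Borel.

Here is the idea of the proof. Inside a $3$-dimensional $2$-handle we build a \emph{fake handle} from infinitely many $1$- and $2$-handles. Every homomorphism from its first homology to $\Z$ kills the attaching circle, so linking numbers cannot tell it from a true $2$-handle. On the other hand, if we keep only a finite initial segment of its $2$-handles, then attaching it amounts to attaching $1$-handles, which never obstructs an embedding. We now replace the $2$-handles of the fake handle by fake handles, and continue according to a tree $T$. If $T$ is well-founded, the homological obstruction passes from the leaves to the root. If $T$ is ill-founded, and suitably normalized, the whole construction lies in a manifold built from $1$-handles alone.

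Several ingredients are familiar. The fake handle is an increasing union in the manner of Whitehead \cite{Wh}, and the repeated replacement of $2$-handles by substitutes follows the pattern of Casson's construction \cite{Cas}. The obstruction is of $\varprojlim^1$ type, and such obstructions to embeddability appear in the work of Melikhov and Shchepin \cite{MS}. Trees have often been coded by divisibility in abelian groups; see for example \cite{Rig}.

We refer to \cite{Ke} for descriptive set theory and to \cite{RS} for piecewise linear (PL) topology. An \emph{open} manifold is connected, non-compact and without boundary. An \emph{embedding} is a homeomorphism onto a subspace, and need not be proper. By invariance of domain, a continuous injection of an open $n$-manifold into an $n$-manifold is an embedding with open image. We write $\Int X$ for the interior of a manifold $X$. Homology and cohomology are singular, with integer coefficients.

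Section~\ref{s.param} sets up the parameter spaces and gives the upper bounds. The fake handle is constructed in Section~\ref{s.fake}. Theorem~\ref{t.main}, Corollary~\ref{c.forbidden} and Theorem~\ref{t.hyper} are proved in Section~\ref{s.main}, and Theorem~\ref{t.complexes} in Section~\ref{s.complexes}. Section~\ref{s.problems} lists some questions that our method does not answer.

\section{Parameterizing open manifolds}\label{s.param}

\subsection{The spaces $\K_n$ and $\M_n$}
A simplicial complex $K$ with vertices in $\N$ is a set of finite subsets of $\N$, and hence a point of a Cantor space. The locally finite complexes of dimension at most $n$ form a Borel set $\K_n$. We realize $K\in\K_n$ as a set $|K|\subseteq\ell^2$, with the standard basis vectors as vertices. Every point of $|K|$ has a coordinate that is at least $1/(n+1)$. So a Cauchy sequence in $|K|$ eventually stays in the compact star of one vertex, and $|K|$ is closed.

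Let $\M_n$ consist of the infinite connected $K\in\K_n$ in which every vertex link is a PL $(n-1)$-sphere. This set is Borel, because there are only countably many finite complexes. It contains a triangulation of every smooth open $n$-manifold, and of every open $n$-manifold if $n\leq3$.

\begin{lemma}\label{l.analytic}
The following sets are analytic:
\begin{enumerate}
\item $\{K\in\K_n: |K|\text{ embeds in }Y\}$, for any Polish space $Y$;
\item $\{(K,L)\in\K_n^2: |K|\text{ embeds in }|L|\}$;
\item $\Dom_n$ and $\Cpt_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a complete metric $d$ on $Y$, and let $Q\subseteq\ell^2$ be the countable set of rational convex combinations of basis vectors. Consider the following Borel condition on $(K,g)\in\K_n\times Y^Q$. For every simplex $s\in K$ and every rational $\varepsilon>0$ there is a rational $\delta>0$ such that, for all $p\in Q\cap|s|$ and $p'\in Q\cap|K|$,
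\begin{align*}
\|p-p'\|<\delta&\implies d(g(p),g(p'))\leq\varepsilon,\\
d(g(p),g(p'))<\delta&\implies\|p-p'\|\leq\varepsilon .
\end{align*}
If $g$ agrees on $Q\cap|K|$ with an embedding, the condition holds by compactness of the simplices. Conversely, the first implication gives a continuous extension to each simplex, and so to $|K|$. The second passes to limits, and shows that the extension is injective with continuous inverse.

(2) Take $Y=\ell^2$ and add the Borel condition $g(Q\cap|K|)\subseteq|L|$. This suffices because $|L|$ is closed.

(3) This follows from (1), since there are only countably many compact manifolds up to homeomorphism \cite{CK}.
\end{proof}

\begin{prop}\label{p.low}
If $n\leq2$, then $\Dom_n$ and $\Cpt_n$ are Borel.
\end{prop}

\begin{proof}
Only $n=2$ needs an argument. By \cite{Ri}, a complex $K\in\M_2$ lies in $\Dom_2$ if and only if every finite subcomplex embeds in the plane. It lies in $\Cpt_2$ if and only if there is a single closed surface in which every finite subcomplex embeds. Both conditions are Borel.
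\end{proof}

\subsection{The space $\Tr$}
For $s,s'\in\N^{<\N}$ of equal length, write $s\leq s'$ if this holds in every coordinate. A nonempty tree $T\subseteq\N^{<\N}$ is \emph{upward closed} if $s\in T$ and $s\leq s'$ imply $s'\in T$. These trees form a compact metrizable space $\Tr$. The next lemma is a standard normalization.

\begin{lemma}\label{l.trees}
The ill-founded trees form a complete analytic subset of $\Tr$.
\end{lemma}

\begin{proof}
The set of all ill-founded trees is complete analytic \cite[27.1]{Ke}. Given a nonempty tree $T$, let $T^\uparrow=\{s':(\exists s\in T)\ s\leq s'\}$. The map $T\mapsto T^\uparrow$ is continuous, and $T\subseteq T^\uparrow$. If $\beta$ is an infinite branch of $T^\uparrow$, then the $s\in T$ lying below initial segments of $\beta$ form an infinite, finitely branching tree. So $T$ is ill-founded by K\"onig's lemma.
\end{proof}

\subsection{Borel triangulations}
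Our manifolds will be constructed as open subsets of a fixed manifold. We convert them to points of $\M_3$ as follows.

\begin{lemma}\label{l.triangulate}
Let $W$ be a PL $3$-manifold without boundary. For $T\in\Tr$, let $U_1(T)\subseteq U_2(T)\subseteq\cdots$ be open subsets of $W$ whose union $M_T$ is connected and non-compact. Suppose that each map $T\mapsto U_m(T)$ is locally constant. Then there is a Borel map $T\mapsto K_T\in\M_3$ such that $K_T$ triangulates $M_T$.

If $C_0$ is a triangulated compact $3$-dimensional PL submanifold contained in every $U_1(T)$, we can arrange that $C_0$ is a subcomplex of every $K_T$.
\end{lemma}

\begin{proof}
Put $C_0=\emptyset$ if none is given. Fix a metric on $W$ and an exhaustion of $W$ by compact sets $E_m$. Let $E_m(T)$ be the compact set of points of $E_m$ whose open $1/m$-ball lies in $U_m(T)$. Recursively choose a compact PL submanifold $C_m\subseteq U_m(T)$ whose interior contains $C_{m-1}\cup E_m(T)$.

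A PL triangulation of the boundary of a compact PL manifold extends to the manifold \cite{Ar}, and after a subdivision relative to the boundary we may assume that the boundary is a full subcomplex. Hence the triangulation of $C_{m-1}$ extends to $C_m$. Number the vertices in order of appearance, and let all choices at stage $m$ depend only on $U_1(T),\dots,U_m(T)$. The union $K_T$ of these finite complexes triangulates $M_T$. As a function of $T$ it is a pointwise limit of locally constant maps.
\end{proof}

\section{A fake $2$-handle}\label{s.fake}

All constructions in this section are PL. Put
\[
D=[-1,1]^2,\qquad h=D\times[-1,1],\qquad A=\partial D\times[-1,1].
\]
We regard $h$ as a $2$-handle with attaching annulus $A$. The letter $x$ denotes the oriented circle $\partial D\times\{0\}$, and also its homology class in any space containing it.

\subsection{Sleeves}
For compact orientable $3$-manifolds $Z\subseteq Z'$, write $Z\preceq Z'$ if $Z'$ is obtained from $Z$ in finitely many steps of the following two kinds: attaching a $1$-handle, or attaching a collar $A'\times[0,1]$ along an annulus $A'=A'\times\{0\}$ in the boundary.

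\begin{lemma}\label{l.extend}
Let $Z$ be a handlebody and $Z\preceq Z'$. Then $Z'$ is a handlebody, and every PL embedding $Z\to\R^3$ extends to a PL embedding $Z'\to\R^3$.
\end{lemma}

\begin{proof}
It is enough to treat one step, and the first assertion is clear. Identify $Z$ with its image. In the case of a collar, use an exterior collar of $\partial Z$ in $\R^3$.

In the case of a $1$-handle, note that $\R^3\setminus Z$ is connected because $\partial Z$ is. Join the two attaching discs by an arc in the complement, and thicken it to a $1$-handle with the same attaching discs. Both this handle and the given one yield orientable manifolds. So their attaching maps differ by two homeomorphisms of a disc which both preserve or both reverse orientation. These homeomorphisms are isotopic, and the isotopy gives the required parameterization of the embedded handle.
\end{proof}

\begin{definition}
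A \emph{sleeve} is a compact submanifold $X$ of $h$ containing $A$, such that the pair $(X,A)$ is obtained from $(A\times[0,1],A\times\{0\})$ by successively attaching finitely many $1$-handles disjoint from $A\times\{0\}$.
\end{definition}

If we glue a sleeve $X$ to a compact orientable $3$-manifold $Z$ by identifying $A$ with an annulus in $\partial Z$, then $Z\preceq Z\cup X$. In the homology of a sleeve, $x$ generates an infinite cyclic direct summand. The aim of this section is to destroy the latter property by passing to an increasing union.

\begin{prop}\label{p.fake}
There are sleeves $X_0\subseteq X_1\subseteq\cdots$, where $X_0$ is a collar of $A$, with the following properties.
\begin{enumerate}
\item $X_{k+1}$ is obtained from $X_k$ by attaching finitely many disjoint $1$-handles and then finitely many disjoint $2$-handles, all contained in $\Int h$. We call these the handles of \emph{level} $k$.
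\item No $2$-handle meets a handle of higher level.
\item Every homomorphism $\varinjlim_k H_1(X_k)\to\Z$ vanishes on $x$.
\end{enumerate}
\end{prop}

\subsection{The construction}
Let $a\subseteq h$ be the segment from $(-1,0,-\frac12)$ to $(1,0,\frac12)$, and let
\[
R=\bigl(\{w\in D:\|w\|_\infty\geq\tfrac34\}\times[-1,1]\bigr)\cup
\bigl([-1,1]\times[-\tfrac14,\tfrac14]\times[-\tfrac34,\tfrac34]\bigr).
\]
This is a regular neighbourhood of $A\cup a$ in $h$, and a sleeve with one $1$-handle. Close up $a$ by a fixed path $a_0$ in $A$, and let $z$ be the class of the resulting loop. Then $H_1(R)=\Z x\oplus\Z z$. For $X\subseteq h$, we write $X^\circ$ and $\Fr X$ for the interior and the frontier of $X$ relative to $h$.

\begin{lemma}\label{l.phi}
For each $k\geq1$ there is a PL homeomorphism $\varphi_k$ of $h$, fixing $A$ pointwise, such that $\varphi_k(R)\subseteq R^\circ$ and $(\varphi_k)_*z=kz+x$ in $H_1(R)$.
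\end{lemma}

\begin{proof}
Let $F=\{w\in D:\|w\|_\infty>\frac34\text{ or }|w_2|<\frac14\}$. The set $F\times[-\frac12,\frac12]$ lies in $R^\circ$, and its inclusion into $R$ is a homotopy equivalence. So there is a PL path $\gamma\colon[-1,1]\to F$ from $(-1,0)$ to $(1,0)$, meeting $\partial D$ only at its ends, such that
\[
a'(s)=(\gamma(s),s/2),
\]
closed up by $a_0$, represents $kz+x$. The path $\gamma$ may cross itself. But $a'$ is a properly embedded arc, since its height is strictly increasing.

Let $v_0,\dots,v_r$ be the vertices of $a'$, in order. By monotonicity of the height, the triangles $v_0v_iv_{i+1}$, for $i=1,\dots,r-1$, give a sequence of triangle moves from $a'$ to the segment $v_0v_r=a$. By convexity they meet $\partial h$ only in $v_0$ and $v_r$. Hence some PL homeomorphism $\psi$ of $h$ fixes $\partial h$ and takes $a$ to $a'$.

Now $\psi(R)$ is a regular neighbourhood of $A\cup a'$, and $A\cup a'\subseteq R^\circ$. By uniqueness of regular neighbourhoods, some PL homeomorphism $\theta$ of $h$ fixes $A\cup a'$ and maps $\psi(R)$ into $R^\circ$. Take $\varphi_k=\theta\psi$.
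\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.fake}]
Let $\Phi_1$ be the identity of $h$, and put $\Phi_{k+1}=\Phi_k\varphi_k^{-1}$. Each $R_k=\Phi_k(R)$ is a sleeve, and $H_1(R_k)$ has the basis $x$, $z_k=(\Phi_k)_*z$. Since $\Phi_k=\Phi_{k+1}\varphi_k$, we have $R_k\subseteq R_{k+1}^\circ$ and
\begin{equation}\label{e.relation}
z_k=kz_{k+1}+x\quad\text{in }H_1(R_{k+1}).
\end{equation}

Let $X_0=\{w\in D:\|w\|_\infty\geq\frac78\}\times[-1,1]$, so that $X_0\subseteq R_1^\circ$. We construct $X_k$ for $k\geq1$ so that (1) and (2) hold and $R_k$ is the union of $X_k$ and an exterior collar of $\Fr X_k$. Then $(X_k,A)$ is homeomorphic to $(R_k,A)$, so $X_k$ is a sleeve, and the inclusion $X_k\to R_k$ is a homotopy equivalence.

Suppose that $X_k$ is given, where $k\geq 0$. Its frontier is an annulus or a torus with two holes, and so is connected. The closure of $R_{k+1}\setminus X_k$ is therefore a connected cobordism from $\Fr X_k$ to $\Fr R_{k+1}$. It meets $\partial h$ in two annuli, so it is a product along the boundaries of these surfaces. Such a cobordism has a handle decomposition consisting of disjoint $1$-handles, followed by disjoint $2$-handles, followed by a collar \cite[Chapter~6]{RS}. The handles lie in $\Int h$.

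Each $2$-handle of level less than $k$ meets $\Fr X_k$ in two discs. The attaching spheres of the new handles have dimension at most one and lie in a surface. We may therefore isotope the attaching regions off all these discs, first for the $1$-handles and then for the $2$-handles. Let $X_{k+1}$ be the union of $X_k$ and the resulting handles. This gives (1) and (2).

For (3), we have $\varinjlim H_1(X_k)=\varinjlim H_1(R_k)$. Let $f$ be a homomorphism from this group to $\Z$, and put $c=f(x)$ and $c_k=f(z_k)$. By \eqref{e.relation},
\[
c_k=kc_{k+1}+c .
\]
For $k\geq2$ this gives $|c_{k+1}|\leq\max(|c_k|,|c|)$, so the sequence $(c_k)$ is bounded. Then $c_{k+1}=(c_k-c)/k$ tends to $0$. Being integers, the $c_k$ are eventually zero, and so $c=0$.
\end{proof}

\subsection{Omitting $2$-handles}
Fix sleeves $X_k$ as in Proposition~\ref{p.fake}. Let $Y_m$ be the union of $X_0$ and all the $1$-handles of level less than $m$. Index the $2$-handles as $h_j$, $j\in J$, and let $\ell(j)$ be the level of $h_j$. For each $j$ fix a PL homeomorphism $e_j\colon h\to h_j$ taking $A$ to the attaching annulus.

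\begin{lemma}\label{l.omit}
\
\begin{enumerate}
\item A $1$-handle of level $m$ meets $X_m$ exactly in its attaching discs, and these lie in $Y_m$. Each $X_k\cup Y_m$ is a sleeve.
\item The $h_j$ are pairwise disjoint. If $\ell(j)<k$, then $h_j\subseteq X_k$. If $k\leq\ell(j)<m$, then $h_j\cap(X_k\cup Y_m)=e_j(A)$.
\item If $f\colon\varinjlim_mH_1(Y_m)\to\Z$ is a homomorphism with $f(x)\neq0$, then $f(e_j(x))\neq0$ for some $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{p.fake}(1) and (2), the $2$-handles are disjoint, and the attaching region of any handle misses all earlier $2$-handles. It therefore lies in the union of $X_0$ and the earlier $1$-handles. So $X_k\cup Y_m$ is obtained from $X_k$ by attaching the $1$-handles of levels $l$ with $k\leq l<m$. This gives (1). Since $h_j$ also misses all later $1$-handles, (2) follows.

Taking $k=0$ in (2), we see that $X_m$ is obtained from $Y_m$ by attaching the disjoint $2$-handles $h_j$ with $\ell(j)<m$. Hence $\varinjlim H_1(X_m)$ is the quotient of $\varinjlim H_1(Y_m)$ by the subgroup generated by the classes $e_j(x)$. Now (3) follows from Proposition~\ref{p.fake}(3).
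\end{proof}

\section{The embedding problem for open manifolds}\label{s.main}

The lower bounds all come from the following construction.

\begin{theorem}\label{t.reduction}
Let $1\leq q\leq\infty$. There are a PL $3$-manifold $W$ without boundary and, for each $T\in\Tr$, open sets $U_1(T)\subseteq U_2(T)\subseteq\cdots$ in $W$ with union $M_T$, such that the following hold.
\begin{enumerate}
\item Each $U_m(T)$ is homeomorphic to the interior of a compact handlebody, and $T\mapsto U_m(T)$ is locally constant.
\item If $T$ is ill-founded, then $M_T$ embeds in $\R^3$.
\item Let $T$ be well-founded and $n\geq3$. If $M_T\times(S^1)^{n-3}$ is homeomorphic to an open subset of a Hausdorff space $P$, then $H^2(P)$ has rank at least $q$.
\end{enumerate}
For $q=1$, the manifold $W$ is an open subset of $S^1\times S^2$.
\end{theorem}

We first derive from it three of the results stated in the introduction.

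\begin{proof}[Proof of Theorem~\ref{t.main}]
The case $n\leq2$ is Proposition~\ref{p.low}. Let $n\geq3$, and apply Theorem~\ref{t.reduction} with $q=\infty$. By (1), $M_T$ is connected and non-compact. Take the complexes $K_T$ of Lemma~\ref{l.triangulate}, and form the ordered product with a fixed triangulation of the torus. This gives a Borel map $\zeta\colon\Tr\to\M_n$ such that $\zeta(T)$ triangulates $M_T\times(S^1)^{n-3}$.

Since $\R\times S^1$ embeds in $\R^2$, the product $\R^3\times(S^1)^{n-3}$ embeds in $\R^n$. So $\zeta(T)\in\Dom_n$ when $T$ is ill-founded. A compact manifold has finitely generated cohomology, so $\zeta(T)\notin\Cpt_n$ when $T$ is well-founded. Thus $\zeta^{-1}(\mathcal B)$ is the set of ill-founded trees whenever $\Dom_n\subseteq\mathcal B\subseteq\Cpt_n$. Lemmas~\ref{l.analytic} and~\ref{l.trees} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.forbidden}]
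Let $\mathcal B$ be the set of $K\in\M_n$ such that no member of $\mathcal F$ embeds in $|K|$. It is coanalytic by Lemma~\ref{l.analytic}(2), and it contains $\Dom_n$. By Theorem~\ref{t.main} it is not contained in $\Cpt_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hyper}]
Take $q=1$. The compact set $(S^1\times S^2)\setminus M_T$ is the Hausdorff limit of the sets $(S^1\times S^2)\setminus U_m(T)$, so it is a Borel function of $T$. Since $H^2(\R^3)=0$, its complement embeds in $\R^3$ if and only if $T$ is ill-founded. Apply Lemma~\ref{l.trees}.
\end{proof}

The rest of the section is devoted to Theorem~\ref{t.reduction}. Fix $q$.

\subsection{The ambient manifold}
Let $V_0$ be a $3$-ball. For integers $0\leq i<q$, attach $1$-handles $G_i=D\times[-2,2]$ to $V_0$ orientably, along pairwise disjoint discs. To $G_i$ attach a copy $\rho_i(h)$ of $h$, by identifying $A$ with $\partial D\times[-1,1]\subseteq\partial G_i$. Put
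\[
V_m=V_0\cup\bigcup_{i<\min(m,q)}G_i,\qquad
W_m=V_m\cup\bigcup_{i<\min(m,q)}\rho_i(h).
\]
Then $V_m$ is a handlebody and $W_m$ is a compact orientable $3$-manifold. Let $W$ be the direct limit of the manifolds $\Int W_m$, each of which is open in the next. If $q=1$, then $W_m=W_1$ for $m\geq1$. This is a solid torus with a $2$-handle attached along a meridian, that is, $S^1\times S^2$ minus an open ball.

Close up the core of each $G_i$ by an arc in $V_0$, so as to obtain pairwise disjoint PL circles $t_i\subseteq\Int V_{i+1}$. The circle $\rho_i(x)$ bounds the disc $D\times\{0\}\subseteq G_i$. This disc meets $t_i$ transversally in one point and misses the other $t_{i'}$.

\subsection{Iterated substitution}
An \emph{address} is a sequence $\sigma=(i,j_1,\dots,j_d)$, where $0\leq i<q$, $d\geq0$ and $j_1,\dots,j_d\in J$. We write
\[
|\sigma|=d,\quad \ell(\sigma)=(\ell(j_1),\dots,\ell(j_d)),\quad
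e_\sigma=\rho_i\circ e_{j_1}\circ\dots\circ e_{j_d},\quad h_\sigma=e_\sigma(h).
\]
Appending $j\in J$ to $\sigma$ gives an address $\sigma j$. Initial segments of addresses are always understood to be nonempty. By Proposition~\ref{p.fake} and Lemma~\ref{l.omit}(2),
\begin{equation}\label{e.nested}
h_{\sigma j}\subseteq\Int h_\sigma,\qquad
h_\sigma\cap h_\tau=\emptyset\ \text{ if neither of }\sigma,\tau\text{ extends the other.}
\end{equation}
Let $\Sigma_m$ be the set of addresses for which $i$, $d$ and all $\ell(j_r)$ are less than $m$. It is finite and closed under initial segments.

For a function $\kappa$ from addresses to $\N$, put
\begin{equation}\label{e.Z}
Z_m(\kappa)=V_m\cup\bigcup_{\sigma\in\Sigma_m}e_\sigma\bigl(X_{\kappa(\sigma)}\cup Y_m\bigr)\subseteq W_m .
\end{equation}
Informally, inside $h_\sigma$ we use true $2$-handles at the levels below $\kappa(\sigma)$ and repeat the construction in the remaining ones. The set $Z_m(\kappa)$ increases with $m$ and with $\kappa$.

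Call $\sigma$ \emph{$\kappa$-filled} if it has an initial segment $\tau j$, possibly $\sigma$ itself, with $\ell(j)<\kappa(\tau)$. Otherwise call it \emph{$\kappa$-hollow}. Suppose that $\sigma\in\Sigma_m$ is $\kappa$-filled, and take the shortest such $\tau j$. Then $\tau$ is $\kappa$-hollow and
\begin{equation}\label{e.filled}
h_\sigma\subseteq h_{\tau j}\subseteq e_\tau(X_{\kappa(\tau)})\subseteq Z_m(\kappa).
\end{equation}
In particular, only the $\kappa$-hollow addresses are needed in \eqref{e.Z}.

\begin{lemma}\label{l.Z}
For all $\kappa$ and $m\geq1$ we have $V_m\preceq Z_m(\kappa)\preceq Z_{m+1}(\kappa)$. In particular, $Z_m(\kappa)$ is a handlebody.
\end{lemma}

\begin{proof}
Let $S\subseteq\Sigma_m$ be a set of $\kappa$-hollow addresses that is closed under initial segments. Write $Z_m^S$ for the set \eqref{e.Z} with $S$ in place of $\Sigma_m$. Let $\sigma\in\Sigma_m\setminus S$ be $\kappa$-hollow, with all its proper initial segments in $S$. We claim that
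\begin{equation}\label{e.meet}
h_\sigma\cap Z_m^S=e_\sigma(A).
\end{equation}
Let $\sigma_0,\dots,\sigma_d=\sigma$ be the initial segments of $\sigma$. No member of $S$ extends $\sigma$. So by \eqref{e.nested}, only $V_m$ and the terms indexed by $\sigma_0,\dots,\sigma_{d-1}$ can meet $h_\sigma$. Now $V_m$ meets $h_{\sigma_0}$ in $e_{\sigma_0}(A)$. By Lemma~\ref{l.omit}(2), the term indexed by $\sigma_{r-1}$ meets $h_{\sigma_r}$ in $e_{\sigma_r}(A)$. For $r<d$ the annulus $e_{\sigma_r}(A)$ misses $h_\sigma$, by \eqref{e.nested}. This proves the claim.

By \eqref{e.meet}, adding $\sigma$ to $S$ glues a sleeve to $Z_m^S$ along an annulus in its boundary. Adding the $\kappa$-hollow addresses one at a time, in order of length, we obtain
\begin{equation}\label{e.chain}
V_m\preceq Z_m^S\preceq Z_m(\kappa).
\end{equation}
All these manifolds are orientable, since they lie in $W_m$.

Now let $S$ be the set of all $\kappa$-hollow addresses in $\Sigma_m$, so that $Z_m^S=Z_m(\kappa)$. By \eqref{e.chain} for $m+1$, it remains to show that $Z_m^S\preceq Z_{m+1}^S$. The new pieces are $G_m$, if $m<q$, and the sets $e_\sigma(\eta)$, where $\sigma\in S$, $\kappa(\sigma)\leq m$, and $\eta$ is a $1$-handle of level $m$.

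For such $\sigma$ we have $Z_m^S\cap h_\sigma\subseteq e_\sigma(X_m)$. Indeed, the terms indexed by $\sigma$ and its extensions lie in $e_\sigma(X_m)$, and the rest of $Z_m^S$ meets $h_\sigma$ in $e_\sigma(A)$ by \eqref{e.meet}. So by Lemma~\ref{l.omit}(1), $e_\sigma(\eta)$ meets $Z_m^S$ exactly in its attaching discs. The new pieces are pairwise disjoint, by \eqref{e.nested} and because $\eta$ misses every $h_j$ with $\ell(j)<m$. Hence $Z_{m+1}^S$ is obtained from $Z_m^S$ by attaching $1$-handles. The last assertion follows from Lemma~\ref{l.extend}.
\end{proof}

\subsection{The manifolds $M_T$}
For $T\in\Tr$ and $m\geq1$, define
\[
\kappa_{T,m}(\sigma)=\min\bigl(\{m\}\cup\{l\in\N:\ell(\sigma)^\frown l\in T\}\bigr),
\qquad N_m(T)=Z_m(\kappa_{T,m}).
\]
The $N_m(T)$ form an increasing sequence of handlebodies. Put
\[
U_m(T)=\Int N_m(T),\qquad M_T=\bigcup_mU_m(T)\subseteq W.
\]

\begin{lemma}\label{l.ill}
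If $T$ is ill-founded, then $M_T$ embeds in $\R^3$.
\end{lemma}

\begin{proof}
Let $\beta=(\beta(0),\beta(1),\dots)$ be an infinite branch of $T$, and put $\kappa(\sigma)=\beta(|\sigma|)$. We claim that $N_m(T)\subseteq Z_m(\kappa)$ for all $m$.

Let $\sigma=(i,j_1,\dots,j_d)\in\Sigma_m$. If $\sigma$ is $\kappa$-filled, then all of $h_\sigma$ lies in $Z_m(\kappa)$ by \eqref{e.filled}. If $\sigma$ is $\kappa$-hollow, then $\ell(j_r)\geq\beta(r-1)$ for $1\leq r\leq d$. As $T$ is upward closed, $\ell(\sigma)^\frown\beta(d)\in T$, and so $\kappa_{T,m}(\sigma)\leq\kappa(\sigma)$. In both cases the term of $N_m(T)$ indexed by $\sigma$ lies in $Z_m(\kappa)$. This proves the claim.

The function $\kappa$ does not depend on $m$. So by Lemmas~\ref{l.Z} and~\ref{l.extend}, a PL embedding of the handlebody $Z_1(\kappa)$ in $\R^3$ extends successively over all the $Z_m(\kappa)$. The restrictions to the open sets $U_m(T)$ define a continuous injection $M_T\to\R^3$, which is an embedding by invariance of domain.
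\end{proof}

\begin{lemma}\label{l.well}
Let $T$ be well-founded, let $1\leq p\leq q$ be finite, and put $t=t_0\cup\dots\cup t_{p-1}$. Then every homomorphism $f\colon H_1(M_T\setminus t)\to\Z$ vanishes on the meridians $\mu_0,\dots,\mu_{p-1}$ of the components of $t$.
\end{lemma}

\begin{proof}
For $m\geq p$ the inclusion $U_m(T)\setminus t\to N_m(T)\setminus t$ is a homotopy equivalence. Hence
\[
H_1(M_T\setminus t)=\varinjlim_mH_1(N_m(T)\setminus t).
\]
For every address $\sigma$ and all large $m$, the map $e_\sigma$ sends $Y_m$ into $N_m(T)\setminus t$. Composing with $f$, we obtain a homomorphism $f_\sigma\colon\varinjlim H_1(Y_m)\to\Z$. Note that $f_\sigma(e_j(x))=f_{\sigma j}(x)$. Call $\sigma$ \emph{active} if $f_\sigma(x)\neq0$. By Lemma~\ref{l.omit}(3), every active address $\sigma$ has an active extension $\sigma j$.

We claim that $\ell(\sigma)\in T$ for every active $\sigma$. Suppose that $\ell(\sigma)\notin T$. Since $T$ contains the empty sequence, $\sigma=\tau j$ for some $\tau$ and $j$. Since $T$ is upward closed, $\ell(\tau)^\frown l\notin T$ for all $l\leq\ell(j)$. So for large $m$ we have $\kappa_{T,m}(\tau)>\ell(j)$, and $h_\sigma\subseteq N_m(T)$ by \eqref{e.filled}. The ball $h_\sigma$ misses $t$ and contains $e_\sigma(x)$. Thus $f_\sigma(x)=0$, which proves the claim.

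For $i<p$ the circle $\rho_i(x)$ is homologous to $\pm\mu_i$ in $V_p\setminus t$. If $f(\mu_i)\neq0$, then $(i)$ is active. We can then choose $j_1,j_2,\dots$ so that every $(i,j_1,\dots,j_d)$ is active. But then $(\ell(j_1),\ell(j_2),\dots)$ is an infinite branch of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.reduction}]
The restriction of $\kappa_{T,m}$ to $\Sigma_m$ is determined by the membership in $T$ of finitely many sequences. Together with Lemma~\ref{l.Z}, this gives (1). Statement (2) is Lemma~\ref{l.ill}.

For (3), regard $M_T\times(S^1)^{n-3}$ as an open subset of $P$. Let $p$ and $t$ be as in Lemma~\ref{l.well}, and put $L=t\times(S^1)^{n-3}$. This set has $p$ components. It is compact, hence closed in $P$, and it has an open neighbourhood of the form $L\times\R^2$. By excision and the K\"unneth formula,
\[
H^2(P,P\setminus L)\cong H^0(L)=\Z^p,
\]
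where the isomorphism is evaluation on one normal disc for each component. We take these discs in a single slice $M_T\times\{y\}$, with boundaries $\mu_0,\dots,\mu_{p-1}$. In the exact sequence
\[
H^1(P\setminus L)\longrightarrow H^2(P,P\setminus L)\longrightarrow H^2(P),
\]
the first map is then $u\mapsto(u(\mu_0),\dots,u(\mu_{p-1}))$. Restricted to $(M_T\setminus t)\times\{y\}$, each $u$ defines a homomorphism $H_1(M_T\setminus t)\to\Z$. So the first map is zero by Lemma~\ref{l.well}. Therefore $\Z^p$ embeds in $H^2(P)$ for every finite $p\leq q$.
\end{proof}

\begin{remark}
By Theorem~\ref{t.reduction}(1), every compact subset of $M_T$ lies in a compact handlebody in $M_T$. It follows that $M_T\times(S^1)^{n-3}$ is one-ended and aspherical, and that its compact subsets embed in $\R^n$. Also, homeomorphic $3$-manifolds are diffeomorphic. So for ill-founded $T$ this product is diffeomorphic to a domain in $\R^n$, and the lower bounds hold equally for smooth embeddings.
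\end{remark}

\section{Embeddability of $2$-complexes}\label{s.complexes}

We now show that the obstruction survives the passage to a $2$-skeleton. The only new point is that a circle must still link its meridian in every embedding. This will follow from the theorem of Conway--Gordon \cite{CG} and Sachs \cite{Sa}: every PL embedding in $\R^3$ of the complete graph on six vertices contains two disjoint triangles with odd linking number. The same is true of topological embeddings, because a close PL approximation has the same linking numbers.

\begin{proof}[Proof of Theorem~\ref{t.complexes}]
The set in question is analytic by Lemma~\ref{l.analytic}(1). For the lower bound we use the construction of \S\ref{s.main} with $q=1$.

Choose a PL ball $B\subseteq\Int V_1$ and a PL copy $\Gamma\subseteq\Int B$ of the complete graph on six vertices, such that $\Gamma\cap t_0$ is exactly one edge $\epsilon_0$ of $\Gamma$. For each edge $\epsilon$ of $\Gamma$ choose a small PL disc $\Delta_\epsilon\subseteq\Int B$ that meets $\Gamma\cup t_0$ transversally in a single point, interior to $\epsilon$. Let $\mu_\epsilon$ be its boundary.

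Choose a compact submanifold $C_0\subseteq\Int V_1$ whose interior contains $B\cup t_0$. Triangulate it so that $t_0$, the edges of $\Gamma$ and the discs $\Delta_\epsilon$ are subcomplexes, and subdivide barycentrically. Lemma~\ref{l.triangulate} gives a Borel family of triangulations $K_T$ of $M_T$ containing $C_0$. Let $L_T$ be the $2$-skeleton of $K_T$. If $T$ is ill-founded, then $|L_T|$ embeds in $\R^3$ because $M_T$ does. By Lemma~\ref{l.trees}, it remains to rule out an embedding $g\colon|L_T|\to\R^3$ for well-founded $T$.

Let $c\subseteq\Gamma\cup t_0$ be a simple closed curve. It is a full subcomplex of $K_T$. So $M_T\setminus c$ deformation retracts to the complex of simplices disjoint from $c$, and $|L_T|\setminus c$ deformation retracts to the $2$-skeleton of that complex. Hence inclusion induces an isomorphism $H_1(|L_T|\setminus c)\cong H_1(M_T\setminus c)$. Orienting $c$, we obtain a homomorphism
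\[
\lambda_c\colon H_1(M_T\setminus c)\to\Z,\qquad
\lambda_c(y)=\operatorname{lk}(g(c),g(y))\ \text{ for cycles }y\text{ in }|L_T|\setminus c .
\]

Call an edge $\epsilon$ of $\Gamma$ \emph{null} if $\lambda_c(\mu_\epsilon)=0$ for a simple closed curve $c\subseteq\Gamma\cup t_0$ containing $\epsilon$. This does not depend on $c$. Indeed, two such curves, oriented to agree on $\epsilon$, differ by a cycle that misses the disc $\Delta_\epsilon\subseteq|L_T|$, and the image of that cycle has linking number zero with $g(\mu_\epsilon)$.

Lemma~\ref{l.well}, applied to $\lambda_{t_0}$, shows that $\epsilon_0$ is null. If $\epsilon$ and $\epsilon'$ are edges of a triangle $c$ of $\Gamma$, then $\mu_\epsilon=\pm\mu_{\epsilon'}$ in $H_1(M_T\setminus c)$. So an edge adjacent to a null edge is null, and therefore all edges are null.

Now let $c,c'$ be disjoint triangles of $\Gamma$, and let $\epsilon$ be an edge of $c$. The group $H_1(\Int B\setminus c)$ is generated by $\mu_\epsilon$, and so $\lambda_c(c')=0$. Thus all pairs of disjoint triangles in $g(\Gamma)$ have linking number zero. This contradicts the theorem of Conway--Gordon and Sachs.
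\end{proof}

\section{Final remarks and open problems}\label{s.problems}

The examples of \cite{KM,St,Gu} are contractible, and ours are not. In a contractible $3$-manifold linking numbers are defined intrinsically, so the conclusion of Lemma~\ref{l.well} always fails there. Our method therefore says nothing about the following case.

\begin{problem}
Is the set of contractible open $3$-manifolds that embed in $\R^3$ Borel?
\end{problem}

The criterion of Messer and Wright concerns exhaustions with boundaries of genus one. The genera of our handlebodies $N_m(T)$ are in general unbounded, even for $q=1$.

\begin{problem}
Fix $g\geq2$. Is embeddability in $\R^3$ a Borel condition on the open $3$-manifolds that are increasing unions of handlebodies of genus $g$?
\end{problem}

Let $P$ be a nonempty $n$-manifold, $n\geq3$. If $H^2(P)$ has finite rank, then Theorem~\ref{t.reduction} and Lemma~\ref{l.analytic} show that embeddability of open $n$-manifolds in $P$ is complete analytic. Our examples cannot treat every target, since all the $M_T$ lie in the single manifold $W$.

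\begin{problem}
Does the same conclusion hold without any assumption on $H^2(P)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ar} M.~A. Armstrong, \emph{Extending triangulations}, Proc. Amer. Math. Soc. \textbf{18} (1967), 701--704.

\bibitem{BS} J.~Bergfalk and I.~B. Smythe, \emph{Manifold classification from the descriptive viewpoint}, arXiv:2512.24996.

\bibitem{Car} J.~Carmesin, \emph{Embedding simply connected $2$-complexes in $3$-space}, arXiv:2309.15504.

\bibitem{Cas} A.~J. Casson, \emph{Three lectures on new-infinite constructions in $4$-dimensional manifolds}, \`A la recherche de la topologie perdue, Progr. Math., vol.~62, Birkh\"auser, 1986, pp.~201--244.

\bibitem{CK} J.~Cheeger and J.~M. Kister, \emph{Counting topological manifolds}, Topology \textbf{9} (1970), 149--151.

\bibitem{CG} J.~H. Conway and C.~McA. Gordon, \emph{Knots and links in spatial graphs}, J. Graph Theory \textbf{7} (1983), 445--453.

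\bibitem{dMRST} A.~de~Mesmay, Y.~Rieck, E.~Sedgwick, and M.~Tancer, \emph{Embeddability in $\R^3$ is NP-hard}, J. ACM \textbf{67} (2020), no.~4.

\bibitem{DS} G.~A. Dirac and S.~Schuster, \emph{A theorem of Kuratowski}, Indag. Math. \textbf{16} (1954), 343--348.

\bibitem{Gu} S.~Gu, \emph{Contractible open manifolds which embed in no compact, locally connected and locally $1$-connected metric space}, Algebr. Geom. Topol. \textbf{21} (2021), 1327--1350.

\bibitem{Ha} W.~Haken, \emph{Some results on surfaces in $3$-manifolds}, Studies in Modern Topology, Math. Assoc. Amer., 1968, pp.~39--98.

\bibitem{HK} G.~Hjorth and A.~S. Kechris, \emph{The complexity of the classification of Riemann surfaces and complex manifolds}, Illinois J. Math. \textbf{44} (2000), 104--137.

\bibitem{IW} M.~Iannella and V.~Weinstein, \emph{Borel classification of simplicial complexes and non-compact $2$- and $3$-manifolds}, arXiv:2608.16400.

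\bibitem{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem{KM} J.~M. Kister and D.~R. McMillan, Jr., \emph{Locally Euclidean factors of $E^4$ which cannot be imbedded in $E^3$}, Ann. of Math. (2) \textbf{76} (1962), 541--546.

\bibitem{MSTW} J.~Matou\v sek, E.~Sedgwick, M.~Tancer, and U.~Wagner, \emph{Embeddability in the $3$-sphere is decidable}, J. ACM \textbf{65} (2018), no.~1, Art.~5.

\bibitem{MS} S.~A. Melikhov and E.~V. Shchepin, \emph{The telescope approach to embeddability of compacta}, arXiv:math/0612085.

\bibitem{MW} R.~Messer and A.~Wright, \emph{Embedding open $3$-manifolds in compact $3$-manifolds}, Pacific J. Math. \textbf{82} (1979), 163--177.

\bibitem{Ri} I.~Richards, \emph{On the classification of noncompact surfaces}, Trans. Amer. Math. Soc. \textbf{106} (1963), 259--269.

\bibitem{Rig} K.~Riggs, \emph{The decomposability problem for torsion-free abelian groups is analytic-complete}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3631--3640.

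\bibitem{RS} C.~P. Rourke and B.~J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Sa} H.~Sachs, \emph{On a spatial analogue of Kuratowski's theorem on planar graphs---an open problem}, Graph Theory (\L ag\'ow, 1981), Lecture Notes in Math., vol.~1018, Springer, 1983, pp.~230--241.

\bibitem{St} R.~W. Sternfeld, \emph{A contractible open $n$-manifold that embeds in no compact $n$-manifold}, Ph.D. thesis, University of Wisconsin--Madison, 1977.

\bibitem{Wh} J.~H.~C. Whitehead, \emph{A certain open manifold whose group is unity}, Quart. J. Math. \textbf{6} (1935), 268--279.

\end{thebibliography}

\end{document}
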